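\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Moving fans and a short proof of\\ the polyhedral curtain theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v Zivaljevi\'c's `polyhedral curtain theorem' says that $d$ continuous
measures with bounded supports in $\R^d$ can be halved simultaneously by
translating the face fan of a given simplex $\Delta$ and distributing its
cones between two parties. We obtain it by applying the Borsuk--Ulam theorem
to one explicit map. The apex of the fan moves in $\Delta$ itself, and the
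whole geometric content is that a cone leaves $\Delta$ when the apex reaches
the corresponding facet. No $\Delta$-zonotopes, reparametrization by volumes,
or approximation by other partitions are needed. The same argument covers
division among $q=p^k$ parties.
\end{abstract}

\section{Introduction}

The `polyhedral curtain theorem' of \v Zivaljevi\'c \cite{Ziv} lies between
the ham sandwich theorem and the splitting necklace theorem \cite{HR,Alon}.
As in the first, $d$ measures in $\R^d$ are halved by a single hypersurface.
As in the second, the directions of the cuts are fixed in advance, and we
choose only their position and the owners of the pieces. The purpose of this
note is to give a proof about as short as the textbook proofs of these two
classical results.

Throughout, $\Delta=\conv\{a_0,\dots,a_d\}\subset\R^d$ is a non-degenerate
simplex with $a_0+\dots+a_d=0$. A \emph{continuous measure} is a finite Borel
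measure vanishing on every hyperplane, for instance one with an integrable
density.

\begin{defin}[\cite{Ziv}]\label{def:curtain}
Partition $\{0,\dots,d\}$ into non-empty sets $I$ and $J$, and let $F_I$,
$F_J$ be the corresponding faces of $\Delta$. For $x\in\R^d$, the hypersurface
\[
H=x+\cone(\partial F_I\ast\partial F_J)
\]
is the \emph{$\Delta$-curtain} with apex $x$ and type $(I,J)$. Its two sides
are denoted by $H^+$ and $H^-$. (By convention $\cone(\emptyset)=\{0\}$.)
\end{defin}

\begin{theo}[Polyhedral curtain theorem]\label{thm:main}
For any continuous measures $\mu_1,\dots,\mu_d$ on $\R^d$ with bounded
supports there is a $\Delta$-curtain $H$ such that
\[
\mu_k(H^+)=\mu_k(H^-),\qquad k=1,\dots,d.
\]
If the supports lie in $\Delta$, the apex can be chosen in $\Delta$.
\end{theo}

\begin{rem}
Boundedness of the supports is not written in the statement of
\cite[Theorem~3]{Ziv}, but it is assumed in its proof, and the theorem is
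false without it. Balitskiy, Garber and Karasev \cite[Section~4]{BGK} showed
this in the plane. Section~\ref{sec:unbounded} gives a counterexample for
every $d\ge2$ and proves the version that holds for arbitrary supports.
\end{rem}

We know of three earlier proofs in arbitrary dimension. The main proof in
\cite{Ziv} glues copies of a zonotope into an `illumination complex'. It
identifies this complex with a sphere by showing that a map built from
volumes is injective and, by a degree argument, surjective. A second proof
in \cite{Ziv} divides a simplex into pyramids and then passes to the limit
as the simplex grows. Karasev, Rold\'an-Pensado and Sober\'on
\cite[Section~4]{KRS} prove a splitting theorem for generalized Voronoi
partitions, which contains the results of \cite{Ziv}. They parametrize the
partitions by the measures of their cells, using a theorem of optimal
transport \cite{AHA}. In the plane there is also an elementary continuity
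argument \cite{BGK}.

The proof below needs none of these intermediate steps. We do not determine
the topology of the space of divisions, since it suffices to map a sphere
\emph{into} this space, and such a map is given by a formula. The complete
argument occupies Sections~\ref{sec:fan} and~\ref{sec:proof}, and the only
result it quotes is the Borsuk--Ulam theorem.

\begin{rem}
Both ingredients have precedents. Encoding a division by the absolute values
of the coordinates of a point on a sphere, and the allocation by their
signs, is the standard proof of the necklace theorem for two thieves
\cite{AW,Mat}. It is used for pyramids in \cite[Section~4.4]{Ziv}. Moving the
apex of a fan in a large simplex, so that a cone has little mass when the
apex is on the corresponding facet, is how Sober\'on and Yu
\cite[Section~3]{SY} deduce an envy-free form of Levi's cone partition theorem
from a KKM-type theorem. Our contribution is the observation that these two
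devices together already prove Theorem~\ref{thm:main}.
\end{rem}

\section{Two dimensional case of Theorem~\ref{thm:main}}

This section is only an illustration. Enlarge the triangle $\Delta$ until it
contains both supports. From a point $x\in\Delta$ draw three rays with
directions $a_0,a_1,a_2$, and give each of the three angles to one of two
parties. There are eight allocations, so we have eight copies of $\Delta$.

If $x$ is on the side $[a_1,a_2]$, the rays with directions $a_1$ and $a_2$
both point out of the triangle. The angle between them then carries no mass,
and it does not matter who owns it. We may therefore glue along this side
any two copies of $\Delta$ which differ only in the owner of this angle, and
likewise for the other sides. The eight triangles form the surface of an
octahedron, on which exchanging the parties is the antipodal map. The
difference between the two shares is an odd map from this surface to $\R^2$,
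so it has a zero.

\section{The moving fan}\label{sec:fan}

The maximal cones of the face fan of $\Delta$ are
\[
V_i=\cone\{a_j : j\ne i\},\qquad i=0,\dots,d.
\]
For $y\in\R^d$ let $y_0,\dots,y_d$ be its barycentric coordinates, so that
$y=\sum y_ja_j$ and $\sum y_j=1$. Since $\sum a_j=0$, the expansion of $y-x$
in the basis $\{a_j\}_{j\ne i}$ has coefficients $(y_j-x_j)-(y_i-x_i)$. Hence
\begin{equation}\label{eq:cone}
y\in x+V_i\quad\Longleftrightarrow\quad y_i-x_i=\min_j\,(y_j-x_j).
\end{equation}
In particular the cones $x+V_i$ cover $\R^d$, and they overlap only within
the hyperplanes $\{y: y_i-x_i=y_j-x_j\}$, $i\neq j$.

The sphere $\partial F_I\ast\partial F_J$ is the union of the faces of
$\Delta$ that omit one vertex of $F_I$ and one of $F_J$. So the curtain of
Definition~\ref{def:curtain} is the union of the walls $x+(V_i\cap V_j)$ with
$i\in I$, $j\in J$. By (\ref{eq:cone}) it is the zero set of the function
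\begin{equation}\label{eq:curtain}
h(y)=\min_{j\in J}\,(y_j-x_j)-\min_{i\in I}\,(y_i-x_i).
\end{equation}
Its sides are $H^+=\{h>0\}$ and $H^-=\{h<0\}$. Up to a subset of the null set
$H$, they are $\bigcup_{i\in I}(x+V_i)$ and $\bigcup_{j\in J}(x+V_j)$.

\begin{lema}\label{lem:fan}
Let $\mu$ be a continuous measure supported in $\Delta$. The function
$x\mapsto\mu(x+V_i)$ is continuous on $\Delta$ and vanishes on the facet
$x_i=0$.
\end{lema}

\begin{proof}
Fix $x$. For $y$ outside finitely many hyperplanes, the minimum in
(\ref{eq:cone}) is attained at a single index, which does not change when
$x$ is slightly moved. Continuity follows by dominated convergence.

Let $x_i=0$ and $y\in\Delta\cap(x+V_i)$. By (\ref{eq:cone}), each of the
numbers $y_j-x_j$ is at least $y_i-x_i=y_i\ge0$. Their sum is zero, so $y=x$.
Thus $\mu(x+V_i)=\mu(\{x\})=0$.
\end{proof}

\section{Proof of the polyhedral curtain theorem}\label{sec:proof}

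The Borsuk--Ulam theorem \cite[Theorem~2.1.1]{Mat} states that every
continuous odd map $S^d\to\R^d$ has a zero. We take for $S^d$ the boundary of
the cross-polytope, $\{t\in\R^{d+1}:|t_0|+\dots+|t_d|=1\}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Dilating $\Delta$ does not change the curtains, so assume that $\Delta$
contains all the supports. Write $\mu=(\mu_1,\dots,\mu_d)$. We may assume
$\mu(\R^d)\ne0$. For $t\in S^d$ put
\[
x(t)=\sum_{i=0}^d|t_i|\,a_i\in\Delta,\qquad
\phi(t)=\sum_{i=0}^d\sgn(t_i)\,\mu\bigl(x(t)+V_i\bigr)\in\R^d .
\]
The map $\phi$ is odd. It is also continuous: $\sgn(t_i)$ jumps only where
$t_i=0$, and there the continuous factor $\mu(x(t)+V_i)$ vanishes by
Lemma~\ref{lem:fan}. Hence $\phi(t)=0$ for some $t$.

Let $x=x(t)$, $I=\{i:t_i>0\}$ and $J=\{j:t_j\le0\}$. The cones with $t_j=0$
have no mass, so $\phi(t)=0$ means
\[
\sum_{i\in I}\mu(x+V_i)=\sum_{j\in J}\mu(x+V_j).
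\]
These two sums add up to $\mu(\R^d)\neq0$, so $I$ and $J$ are non-empty. The
curtain with apex $x$ and type $(I,J)$ therefore satisfies
$\mu(H^+)=\mu(H^-)$.
\end{proof}

\section{Applications}

Nothing in this section is needed for Theorem~\ref{thm:main}. We show that
the same argument gives its known extensions.

\subsection{Fair divisions among $q$ parties}

Let $q$ be a prime power, $n\ge1$, and $d=n(q-1)$. The join $[q]^{\ast(d+1)}$
is the space of pairs $(x,\theta)$, with $x\in\Delta$ and
$\theta:\{0,\dots,d\}\to[q]$, in which $(x,\theta)$ and $(x,\theta')$ are
identified if $\theta(i)=\theta'(i)$ whenever $x_i>0$. The symmetric group
$\Sigma_q$ acts on it by permuting the values of $\theta$. As in
\cite{Ziv,KRS}, the Borsuk--Ulam theorem is replaced by the following result.

\begin{theo}[\"Ozaydin \cite{Oz}, Volovikov \cite{Vol}]\label{thm:OV}
Let $L$ be the space of real $n\times q$ matrices with zero row sums, on
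which $\Sigma_q$ acts by permuting columns. If $q$ is a prime power and
$d=n(q-1)$, then every continuous $\Sigma_q$-equivariant map
$[q]^{\ast(d+1)}\to L$ has a zero.
\end{theo}

\begin{prop}\label{prop:general}
Let $m_0,\dots,m_d:\Delta\to\R^n$ be continuous maps such that $m_i(x)=0$
whenever $x_i=0$. Then for some pair $(x,\theta)$ the $q$ vectors
$M_r=\sum_{\theta(i)=r}m_i(x)$, $r\in[q]$, are equal.
\end{prop}

\begin{proof}
Send $(x,\theta)$ to the matrix with columns $M_r-\frac1q\sum_sM_s$. This map
is continuous on each copy of $\Delta$, and it respects the identifications
because $m_i(x)=0$ when $x_i=0$. It is equivariant and takes values in $L$,
so Theorem~\ref{thm:OV} applies.
\end{proof}

\begin{theo}[{\cite[Theorem~21]{Ziv}}]\label{thm:q}
Let $q$ be a prime power and $d=n(q-1)$. For any continuous measures
$\mu_1,\dots,\mu_n$ on $\R^d$ with bounded supports there are $x\in\R^d$ and
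$\theta:\{0,\dots,d\}\to[q]$ such that
\[
\sum_{\theta(i)=r}\mu_k(x+V_i)=\frac1q\,\mu_k(\R^d)
\qquad\text{for all } k\in[n],\ r\in[q].
\]
\end{theo}

\begin{proof}
Dilate $\Delta$ to contain the supports. By Lemma~\ref{lem:fan},
Proposition~\ref{prop:general} applies to
$m_i(x)=\bigl(\mu_k(x+V_i)\bigr)_{k=1}^n$.
\end{proof}

\subsection{Measures with unbounded support}\label{sec:unbounded}

\begin{exam}
Let $d\ge2$, let $\mu_1$ be the standard Gaussian measure, and let
$\mu_2(A)=\mu_1(A-a_0)$. No $\Delta$-curtain halves both measures. (A
different pair of Gaussians is used in \cite{BGK} for $d=2$.)

Indeed, by symmetry we may take a curtain of type $(I,J)$ with $0\in J$. Up
to a shift common to all coordinates, adding $a_0$ to $y$ raises $y_0$ by $1$
and leaves the other coordinates unchanged. So $h(y+a_0)\ge h(y)$ in
(\ref{eq:curtain}), and $H^+\subset H^+-a_0$. At the point
$y=x-\frac12a_0+\sum_{j\in J\setminus\{0\}}a_j$ we have $h(y)=-\frac12$ and
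$h(y+a_0)=\frac12$. Hence $(H^+-a_0)\setminus H^+$ has non-empty interior,
and $\mu_2(H^+)>\mu_1(H^+)$.
\end{exam}

The remedy is to let the apex go to infinity. For $x\in\Delta$ define
\[
W_i(x)=\{y\in\R^d: x_ie^{-y_i}\ge x_je^{-y_j}\text{ for all }j\}.
\]
If all $x_j$ are positive, then (\ref{eq:cone}) shows that $W_i(x)=z+V_i$,
where $z=\sum_j(\log x_j)\,a_j$. If $x_i=0$, then $W_i(x)$ is empty, and we
regard the remaining cells as a translate of the fan with apex at infinity.

\begin{theo}\label{thm:unbounded}
Theorem~\ref{thm:q} holds for continuous measures with arbitrary supports if
the cones $x+V_i$ are replaced by the cells $W_i(x)$, $x\in\Delta$.
\end{theo}

\begin{proof}
Fix $x\in\Delta$. For $y$ outside finitely many hyperplanes, the maximum of
$x_je^{-y_j}$ is attained at a single index, which does not change when $x$
is slightly moved. So the cells partition $\R^d$ up to a null set, and
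$m_i(x)=\bigl(\mu_k(W_i(x))\bigr)_{k=1}^n$ is continuous by dominated
convergence. It vanishes when $x_i=0$, and Proposition~\ref{prop:general}
applies.
\end{proof}

Theorem~\ref{thm:unbounded} is a case of \cite[Theorem~4.1]{KRS}, where the
functions $-y_i$ are replaced by continuous functions $f_i$ on a topological
space, with all level sets of the differences $f_i-f_j$, $i\neq j$, of
measure zero. Writing $x_ie^{f_i}$ for $x_ie^{-y_i}$ in the proof above gives
that theorem as well, without optimal transport.

\begin{thebibliography}{99}

\bibitem{Alon} N.~Alon, Splitting necklaces, \emph{Adv. Math.} 63 (1987),
247--253.

\bibitem{AW} N.~Alon, D.~B.~West, The Borsuk--Ulam theorem and bisection of
necklaces, \emph{Proc. Amer. Math. Soc.} 98 (1986), 623--628.

\bibitem{AHA} F.~Aurenhammer, F.~Hoffmann, B.~Aronov, Minkowski-type theorems
and least-squares clustering, \emph{Algorithmica} 20 (1998), 61--76.

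\bibitem{BGK} A.~Balitskiy, A.~Garber, R.~Karasev, Another ham sandwich in
the plane, arXiv:1307.7698.

\bibitem{HR} C.~R.~Hobby, J.~R.~Rice, A moment problem in $L_1$
approximation, \emph{Proc. Amer. Math. Soc.} 16 (1965), 665--670.

\bibitem{KRS} R.~N.~Karasev, E.~Rold\'an-Pensado, P.~Sober\'on, Measure
partitions using hyperplanes with fixed directions, \emph{Israel J. Math.}
212 (2016), 705--728. Numbering as in arXiv:1408.4830.

\bibitem{Mat} J.~Matou\v sek, \emph{Using the Borsuk--Ulam Theorem},
Springer, Berlin, 2003.

\bibitem{Oz} M.~\"Ozaydin, Equivariant maps for the symmetric group,
preprint, 1987.

\bibitem{SY} P.~Sober\'on, C.~Yu, High-dimensional envy-free partitions,
\emph{Combinatorial Theory} 6(1) (2026), \#11. Numbering as in
arXiv:2311.09905.

\bibitem{Vol} A.~Yu.~Volovikov, On a topological generalization of the
Tverberg theorem, \emph{Math. Notes} 59 (1996), 324--326.

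\bibitem{Ziv} R.~T.~\v Zivaljevi\'c, Illumination complexes,
$\Delta$-zonotopes, and the polyhedral curtain theorem, \emph{Comput. Geom.}
48 (2015), 225--236. Numbering as in arXiv:1307.5138.

\end{thebibliography}

\end{document}
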